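# Deterministic Equivalents and Capacity Achieving Covariance Matrices for Arbitrarily Correlated MIMO Rician Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the ergodic capacity of coherent MIMO Rician channels whose mean and correlation are completely arbitrary. In this generality, the large system approximation can be wrong by a constant factor. We construct instead a deterministic channel, of polynomial size for each fixed $\varepsilon$, whose normalized mutual information is within a factor $1\pm\varepsilon$ of the average mutual information. The bound holds simultaneously for all numbers of antennas, input covariance matrices and noise levels. We deduce a deterministic polynomial time approximation scheme for the capacity. The covariance matrix it returns loses at most a fraction $\varepsilon$ of the capacity, and at most $\varepsilon$ nats per transmit antenna. Finally, we show that a scheme polynomial in $1/\varepsilon$ would derandomize symbolic determinant identity testing.

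## 1. Introduction

When the receiver knows a fading MIMO channel and the transmitter knows only its distribution, the capacity is the maximum of an expected log-determinant over the input covariance matrices. Determining it under completely general correlations is one of the open problems listed in the survey [1]. Optimality conditions and structural results are available [2, 3], but they involve expectations that are evaluated in practice by Monte Carlo simulation.

Dumont, Loubaton and Lasaulce [4] removed the simulation for Rician channels with Kronecker correlation. Building on [5], they replaced the mutual information by a deterministic equivalent and maximized the latter; full proofs are in [6]. The method was then extended to frequency selective and multiple access channels [7, 8]. For general correlations, the corresponding approximant comes from free probability, and its determinant has a variational description [9, 10]. The error bounds of [11, 12], however, are useful only when a parameter of the correlation is small. No better analysis can remove this restriction, as an example in Section 2 shows.

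The difficulty is already visible at high SNR, where the pre-log of the capacity is the generic rank of a linear space of matrices. Free probability computes the noncommutative rank, which can be larger [13]. A deterministic approximation scheme for the generic rank is due to Bläser, Jindal and Pandey [14]. It is algebraic, and gives no information at finite SNR.

In this paper, we construct a deterministic equivalent that is valid for every circular Gaussian channel. The Gaussian coefficients are replaced by explicit commuting nilpotent matrices, which depend only on the number of coefficients and on the required accuracy. This reproduces the mutual information and the MMSE matrix, with no bound assumed on the SNR or on any norm or condition number. To our knowledge, it yields the first deterministic approximation scheme for the capacity and for a capacity achieving covariance matrix in this generality. The result is theoretical: the degree of the polynomial running time is doubly exponential in a power of $1/\varepsilon$.

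Several ideas have earlier sources. Sums of vectors with limited independence, analysed by Lindeberg replacement, are used in Kane's pseudorandom generator [15]. Commuting square-zero matrices are the "toy Fock space" of quantum probability. Lemma 1 is a noncommutative Khintchine inequality in the spirit of [16], proved by operator scaling [17]. Lemma 3 is of Szegő type, and the matrices $W_j$ below are analytic counterparts of the Wong sequences used in [14].

Section 2 describes the model. The approximation theorem is stated in Section 3 and proved in Section 4. Section 5 gives the optimization algorithm, and Section 6 discusses how far it can be improved.

## 2. The channel model

There are $n$ transmit and $N$ receive antennas. The channel matrix is
$$H=A+Z(g),\qquad Z(\xi)=\sum_{i=1}^m\xi_iA_i, \tag{1}$$
where $A,A_1,\dots,A_m$ are arbitrary $N\times n$ matrices and $g$ is a standard circular complex Gaussian vector. Every circular Gaussian channel has this form with $m\le Nn$. Adding zero terms, we assume $m\ge2$.

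We write $\mathbf 1$ for identity matrices and $\|\cdot\|_p$ for Schatten norms. With $\mathcal C_1=\{Q\succeq0:\operatorname{Tr}Q=n\}$, the average mutual information and the ergodic capacity are
$$I(Q)=\mathbb E\log\det(\mathbf 1+\sigma^{-2}HQH^*),\qquad C_E=\max_{Q\in\mathcal C_1}I(Q).$$
For any matrix $X$, put
$$f(X)=\log\det(\mathbf 1+X^*X),\quad \psi(X)=\mathbf 1-(\mathbf 1+X^*X)^{-1},\quad \rho(X)=\operatorname{Tr}\psi(X).$$
Thus $\mathbf 1-\psi$ is the MMSE matrix, and $\rho$ is a smoothed rank. We have
$$I(Q)=\int_0^1\mathbb E\rho\big(\sqrt s\,HQ^{1/2}/\sigma\big)\,\frac{ds}{s}. \tag{2}$$

For $A=0$, the large system approach approximates $\mathbb E\psi(H)$ by $\mathbf 1-\tilde T$, where
$$T^{-1}=\mathbf 1+\sum_iA_i\tilde TA_i^*,\qquad \tilde T^{-1}=\mathbf 1+\sum_iA_i^*TA_i. \tag{3}$$
Let $H$ be $3\times3$ skew-symmetric, with independent entries of variance $a^2$ above the diagonal. Then $T=\tilde T=t\mathbf 1$ with $t+2a^2t^2=1$. The prediction for $\mathbb E\rho(H)$ tends to $3$ as $a$ grows, whereas $\rho(H)\le2$. Direct sums of this channel give an error proportional to $n$ at a fixed SNR.

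## 3. A deterministic equivalent of the average mutual information

Let $\Omega$ be a list of $O(m^2)$ vectors of $\{\pm1\}^m$ such that a uniform element $\omega$ has 4-wise independent unbiased coordinates. Such a list is computable in polynomial time [18]. Let $S_k$ be the $k\times k$ lower shift matrix. Let $\theta_l$ denote $S_2$ acting on the $l$-th factor of a tensor power of $\mathbb C^2$. The $\theta_l$ commute, and $\theta_l^2=0$.

The construction uses integers $L_0,J$ and a number $\eta$, a negative power of two. They depend only on $\varepsilon$ and are fixed in Section 4.4. Let $\delta$ be uniform on the list in which $2^{-s}$ appears $4^s$ times, for $J<s\le2J$. Set $\mu=\mathbb E\delta^2$ and $L=\lfloor1/\mu\rfloor$.

Take independent copies $\delta_1,\dots,\delta_L$ of $\delta$, set $\delta_l=\eta$ for $L<l\le L+L_0$, and take independent copies $\omega_l$ of $\omega$. Define
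$$\Theta_i=\bigoplus_{\text{outcomes}}\ (1+\mathrm i)\sum_{l=1}^{L+L_0}\delta_l\,\omega_{l,i}\,\theta_l,\qquad \mathcal H=\mathbf 1\otimes A+\sum_{i=1}^m\Theta_i\otimes A_i. \tag{4}$$
The direct sum runs over the equally likely outcomes of all these variables, so that $\mathcal H$ is deterministic. Let $D$ be the order of the $\Theta_i$, let $\operatorname{Tr}_D$ be the partial trace over $\mathbb C^D$, and put
$$\bar I(Q)=\frac1D\log\det\big(\mathbf 1+\sigma^{-2}\mathcal H(\mathbf 1\otimes Q)\mathcal H^*\big).$$

**Theorem 1.** *For each $\varepsilon\in(0,1/2)$, the parameters can be chosen so that the following holds. The matrices $\Theta_i$ have order $D\le m^{c(\varepsilon)}$ and are computable in time $m^{c(\varepsilon)}$, where $c(\varepsilon)\le\exp\exp(O(\varepsilon^{-6}))$. For all $N,n$ and all $A,A_1,\dots,A_m$,*
$$\Big\|\frac1D\operatorname{Tr}_D\psi(\mathcal H)-\mathbb E\psi(H)\Big\|_1\le\varepsilon\,\mathbb E\rho(H). \tag{5}$$
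*Consequently, for all $Q\succeq0$ and $\sigma>0$,*
$$|\bar I(Q)-I(Q)|\le\varepsilon I(Q). \tag{6}$$

Since the $\Theta_i$ do not depend on the channel, (5) applies to $\sqrt s\,HQ^{1/2}/\sigma$. Taking traces and integrating as in (2) gives (6). Only (5) has to be proved.

## 4. Proof of the approximation theorem

We replace the nilpotent terms of (4) by Gaussian terms, one at a time. A Taylor expansion in the entries of the channel would have a remainder growing with the SNR. We therefore work with the projector on the graph of the channel, whose mean square derivative is controlled by $\rho$ alone.

Throughout, $R=\mathbb E\rho(H)$, and $C$ denotes absolute constants that may change from line to line. All vectors $g,g_l$ (Gaussian) and $\omega,\omega_l$ (uniform on $\Omega$) are independent. Conjugation by a diagonal unitary matrix changes the phase of one $\theta_l$ and preserves partial traces. We may thus replace $1+\mathrm i$ by $\sqrt2$ in (4).

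### 4.1. Preliminary results

Let $\Pi(X)$ be the orthogonal projector on the graph $\{(x,Xx)\}$. Its upper left block is $\mathbf 1-\psi(X)$. We use three elementary facts.

**(F1)** If $X=X'+X''$, then $\rho(X)\le\operatorname{rank}X'+\|X''\|_2^2$, by interlacing. Conversely, splitting the singular values at $1$ gives a decomposition with $\|X''\|_\infty\le1$ and $\operatorname{rank}X'+\|X''\|_2^2\le2\rho(X)$. Hence
$$\rho(X_1+\dots+X_p)\le2p\sum_j\rho(X_j).$$
Multiplying by contractions, or passing to a block, does not increase $\rho$.

**(F2)** We have $\|\Pi(X)-\Pi(0)\|_2^2=2\rho(X)$. Also $\|\Pi(X)-\Pi(Y)\|_1\le2\operatorname{rank}(X-Y)$, since the two graphs share a subspace of that codimension.

**(F3)** If $y=\|\Pi(X)-\Pi(Y)\|_2$, then $\|\psi(X)-\psi(Y)\|_1\le2y\sqrt{\rho(X)}+y^2$. Indeed, $\psi(X)=G^*G$, where $G$ is the first block column of $\mathbf 1-\Pi(X)$.

For $\xi=g$ or $\xi=\omega$, and for any matrices $A_i$,
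$$\mathbb E\|Z(\xi)\|_4^4\le\operatorname{Tr}\Big(\sum_iA_iA_i^*\Big)^2+2\operatorname{Tr}\Big(\sum_iA_i^*A_i\Big)^2. \tag{7}$$
This follows by expanding over pairings and bounding $|\operatorname{Tr}(A_iA_j^*)^2|$ by $\|A_iA_j^*\|_2^2$.

**Lemma 1.** *For any matrices $A_i$, there are $r\ge0$ and orthogonal projectors $p,\tilde p$ of corank at most $2r$ such that $\sum_i\|pA_i\tilde p\|_2^2\le4r$ and*
$$r/4\le\mathbb E\rho(Z(\xi))\le8r\qquad(\xi=g\text{ or }\omega).$$

**Proof.** The function
$$\sum_i\operatorname{Tr}(TA_i\tilde TA_i^*)+\operatorname{Tr}T+\operatorname{Tr}\tilde T-\log\det T-\log\det\tilde T$$
attains its minimum over positive definite pairs. The minimizer satisfies (3), so $T$ and $\tilde T$ are contractions. The matrices $\hat A_i=T^{1/2}A_i\tilde T^{1/2}$ satisfy $\sum\hat A_i\hat A_i^*=\mathbf 1-T$ and $\sum\hat A_i^*\hat A_i=\mathbf 1-\tilde T$.

Let $r$ be the common trace of these two sums, and let $p,\tilde p$ be the spectral projectors of $T,\tilde T$ on $[1/2,1]$. They have the stated properties, and (F1) gives the upper bound.

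Put $\hat Z=\sum\xi_i\hat A_i$. Then $\mathbb E\|\hat Z\|_2^2=r$, and $\mathbb E\|\hat Z\|_4^4\le3r$ by (7). The Cauchy–Schwarz inequality gives
$$r^2\le\mathbb E\rho(\hat Z)\;\mathbb E\big(\|\hat Z\|_2^2+\|\hat Z\|_4^4\big)\le4r\,\mathbb E\rho(Z(\xi)).\qquad\square$$

For a homogeneous matrix polynomial $W$ of degree $j$, let $\tilde W(\xi_1,\dots,\xi_j)$ be the coefficient of $t_1\cdots t_j$ in $W(\sum t_l\xi_l)$. It is multilinear, and $\tilde W(\xi,\dots,\xi)=j!\,W(\xi)$.

**Lemma 2.** *We have*
$$\mathbb E\rho(W(g))\le2(j+1)^2\,\mathbb E\rho(\tilde W(g_1,\dots,g_j))\le C^j\,\mathbb E\rho(\tilde W(\omega_1,\dots,\omega_j)).$$

**Proof.** For the second inequality, apply Lemma 1 to each argument in turn. For the first, let $\bar g=\frac1j\sum g_l$ and
$$F(z)=\tilde W\big(\bar g+z(g_1-\bar g),\dots,\bar g+z(g_j-\bar g)\big).$$
The family $(g_l-\bar g)_l$ is circular and independent of $\bar g$, so $F(z)$ has the law of $F(1)$ when $|z|=1$. The average of $F$ over the $(j+1)$-th roots of unity is $F(0)$, which has the law of $j!\,j^{-j/2}W(g)$. Since $j!\ge j^{j/2}$, (F1) concludes. $\square$

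The next lemma says that a random phase can be replaced by a finite shift matrix.

**Lemma 3.** *Let $X,Y$ be matrices of the same size, let $z$ be uniform on the unit circle, and put $a=\frac12\frac{d}{dt}\mathbb Ef(X+tzY)\big|_{t=1}$. For every $k\ge1$,*
$$\Big\|\mathbb E\,\Pi(X+zY)-\frac1k\operatorname{Tr}_k\Pi(\mathbf 1\otimes X+S_k\otimes Y)\Big\|_1\le\frac{2a}{k}.$$

**Proof.** Let $F(z)=\binom{\mathbf 1}{X+zY}$. By the matrix Fejér–Riesz theorem [19], there is a matrix polynomial $O$, invertible on the closed unit disc, with $F^*F=O^*O$ on the circle. Write $\Phi=FO^{-1}=\sum_{j\ge0}\Phi_jz^j$. On the circle, $\Phi$ is an isometry onto the graph of $X+zY$. Therefore
$$\sum_j\Phi_j^*\Phi_j=\mathbf 1,\qquad \mathbb E\,\Pi(X+zY)=\sum_j\Phi_j\Phi_j^*.$$
Moreover, $f(X+zY)-\log\det\Phi^*\Phi$ is harmonic near the closed disc. Differentiating its circular average gives $a=\sum_jj\|\Phi_j\|_2^2$.

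The matrix $G=\sum_jS_k^j\otimes\Phi_j$ is a compression of the multiplication by $\Phi$ on $H^2$, hence a contraction. It equals $F(S_k)O(S_k)^{-1}$, so its range is the graph of $X_k=\mathbf 1\otimes X+S_k\otimes Y$. Thus $\Pi(X_k)-GG^*\succeq0$. Since
$$\operatorname{Tr}_kGG^*=\sum_j(k-j)_+\Phi_j\Phi_j^*,$$
the matrix $k\,\mathbb E\Pi(X+zY)-\operatorname{Tr}_kGG^*$ is nonnegative too. Both differences have trace $\sum_j\min(j,k)\|\Phi_j\|_2^2\le a$. $\square$

**Local coordinates.** Fix a matrix $X$, and set $P=(\mathbf 1+XX^*)^{-1/2}$ and $\tilde P=(\mathbf 1+X^*X)^{-1/2}$. For a perturbation $Y$, put $B=PY\tilde P$ and $K=\tilde PX^*Y\tilde P$. The matrix
$$U=\begin{pmatrix}\tilde P&-X^*P\\X\tilde P&P\end{pmatrix}\quad\text{is unitary, and}\quad U^*\binom{\mathbf 1}{X+Y}\tilde P=\binom{\mathbf 1+K}{B}.$$
When $\mathbf 1+K$ is invertible, the matrix $W=B(\mathbf 1+K)^{-1}$ therefore satisfies
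$$\Pi(X+Y)=U\Pi(W)U^*,\qquad f(X+Y)=f(X)+\log|\det(\mathbf 1+K)|^2+f(W). \tag{8}$$
In particular, for any holomorphic matrix function $M(z)$,
$$\partial\bar\partial f(M)=\big\|(\mathbf 1+MM^*)^{-1/2}M'(\mathbf 1+M^*M)^{-1/2}\big\|_2^2. \tag{9}$$

We say that $X$ has *order* $d$ if it maps $\mathbb C^d\otimes\mathbb C^n$ to $\mathbb C^d\otimes\mathbb C^N$. Identity tensor factors are omitted from now on. Taking $Y=Z(\xi)$ defines linear maps $B(\xi)=\sum\xi_iB_i$ and $K(\xi)$. We put
$$W_j(\xi)=B(\xi)(-K(\xi))^{j-1},\qquad e(X)=\sum_i\|B_i\|_2^2=\sum_i\partial_i\bar\partial_if(X+Z(\xi))\Big|_{\xi=0}.$$
If the $\xi_i$ are replaced by commuting nilpotent matrices, then $K$ is nilpotent, and (8) holds with $W=\sum_jW_j$. Two cases will be used:
$$Y=\tau S_k\otimes Z(\xi):\qquad W=\sum_{j<k}S_k^j\otimes\tau^jW_j(\xi), \tag{10}$$
$$Y=\tau\sum_l\theta_l\otimes Z(\xi_l):\qquad W=\sum_{F\ne\emptyset}\Big(\prod_{l\in F}\theta_l\Big)\otimes\tau^{|F|}\tilde W_{|F|}\big((\xi_l)_{l\in F}\big). \tag{11}$$

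**Definition 1.** A *hybrid* is a random matrix
$$X=A+\gamma Z(g)+\sum_l\sqrt2\,\delta_l\,\theta_l\otimes Z(\xi_l),$$
where $\gamma,\delta_l\ge0$ are constants and each $\xi_l$ is $g_l$ or $\omega_l$. The $l$-th term of the sum is a *step of size* $\delta_l$. The *variance* of $X$ is $v=\gamma^2+\sum\delta_l^2$.

For a random matrix of order $d$, we write $\langle\cdot\rangle=d^{-1}\mathbb E(\cdot)$ for scalar quantities, $\bar\Pi(X)=d^{-1}\mathbb E\operatorname{Tr}_d\Pi(X)$, and likewise $\bar\psi(X)$. Expectations and partial traces do not increase the trace norm. The *share* of a term $Y$ of a hybrid $X$ is $\frac12\frac d{dt}\langle f(X+tY)\rangle|_{t=0}$.

**Lemma 4.** *The shares of the terms of a hybrid are nonnegative, and their sum is $\langle\rho(X)\rangle\le C(1+v)R$. The share of the Gaussian term is $\gamma^2\langle e(X)\rangle$. In particular,*
$$\langle e(X)\rangle\le C(1+v)R/\gamma^2. \tag{12}$$

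**Proof.** Multiply each term by its own complex parameter. Then $\langle f\rangle$ is subharmonic in each parameter, by (9). It depends only on their moduli: the phase of a step is removed by conjugation, that of the Gaussian term by circularity, and that of $A$ by a global phase. A radial subharmonic function is nondecreasing, so the shares are nonnegative. Their sum is $\frac12\frac d{dt}\langle f(tX)\rangle|_{t=1}=\langle\rho(X)\rangle$. Gaussian integration by parts gives the value of the Gaussian share.

The matrices $A\pm Z(g)$ have the law of $H$, so (F1) gives $\rho(A)+\mathbb E\rho(Z(g))\le CR$. Thus $r\le CR$ in Lemma 1. Write $X-A=\sum\Xi_i\otimes A_i$, where $\langle\operatorname{Tr}\Xi_i^*\Xi_j\rangle$ equals $v$ if $i=j$ and $0$ otherwise. Replacing each $A_i$ by $pA_i\tilde p$ is a change of rank at most $4rd$, and leaves a matrix with $\langle\|\cdot\|_2^2\rangle\le4rv$. Fact (F1) concludes. $\square$

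We also record the effect of adding one term. For a hybrid $X$ and $\delta>0$, let
$$X^\theta=X+\sqrt2\,\delta S_2\otimes Z(\omega),\qquad X^g=X+\delta Z(g),$$
with new vectors $\omega$ and $g$. Then
$$\|\bar\Pi(X^\theta)-\bar\Pi(X)\|_1\le2\delta^2\langle e(X)\rangle,\qquad\|\bar\Pi(X^g)-\bar\Pi(X)\|_1\le2\delta^2\langle e(X^g)\rangle. \tag{13}$$
The first bound follows from (8) and the identity $\operatorname{Tr}_2[\Pi(S_2\otimes Y)-\Pi(0)]=\operatorname{diag}(-\psi(Y),\psi(Y^*))$. The second is Lemma 3 with $k=1$ and $Y=\delta Z(g)$, for which integration by parts gives $\langle a\rangle=\delta^2\langle e(X^g)\rangle$.

### 4.2. Replacement of one step

In this subsection, $X$ is a hybrid whose parameters $\gamma>0$ and $\delta_l$ may be random, independently of the vectors. Put
$$\mathcal E=CR\;\mathbb E\big[(1+v)/\gamma^2\big].$$
By (12), for $C$ large enough, $\langle e\rangle\le\mathcal E$ holds for $X$ and for every hybrid obtained by adding to $X$ independent terms of total variance at most $1$. A *scale* is a number $2^{-s}$ with $s=0,1,2,\dots$

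**Proposition 1.** *Let $k\ge2$. We have $\|\bar\Pi(X^\theta)-\bar\Pi(X^g)\|_1\le4\delta^2\mathcal E$ at every scale $\delta$. At all but $C^{k^3}$ scales,*
$$\|\bar\Pi(X^\theta)-\bar\Pi(X^g)\|_1\le C\delta^2\mathcal E/k.$$

**Proof.** The first claim follows from (13). For the second, we use the local coordinates at $X$. All brackets are normalized by the order of $X$.

*Step 1: the linear term.* Let $\lambda$ run over the eigenvalues of both $\sum B_iB_i^*$ and $\sum B_i^*B_i$, and put
$$u_1(\delta)=\delta^{-2}\Big\langle\sum_\lambda\min(\delta^4\lambda^2,1)\Big\rangle.$$
Summing two geometric series for each $\lambda$ gives
$$\sum_{\text{scales }\delta}u_1(\delta)\le6\mathcal E. \tag{14}$$
Let $p,\tilde p$ be the spectral projectors of these two matrices on $[0,\delta^{-2}]$, and let $V(\xi)=\delta\,pB(\xi)\tilde p$. For $\xi=g$ or $\omega$, using (7),
$$\langle\operatorname{rank}(\delta B-V)\rangle\le\delta^2u_1(\delta),\qquad\langle\|V\|_4^4\rangle\le2\delta^2u_1(\delta),\qquad\langle\|V\|_2^2\rangle\le\delta^2\mathcal E. \tag{15}$$

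*Step 2: the higher order terms.* For $2\le j\le k$, put
$$u_j(\delta)=\delta^{-2}\big\langle\rho\big(\delta^j\tilde W_j(g_1,\dots,g_j)\big)\big\rangle.$$
We claim that, if $\Lambda\ge1$ and $\tau=\Lambda\delta\le1/k$,
$$u_j(\delta)\le C^k\Big(\Lambda^2\sum_{i<j}u_i(\tau)+\Lambda^{2-2j}\mathcal E\Big). \tag{16}$$

Let $M(z)$, for $z$ near $0$, be the matrix $W$ of (8) for the perturbation
$$Y=\tau\sum_{l<j}\theta_l\otimes Z(g_l)+zZ(g_j).$$
By (8), the functions $f(M(z))$ and $f(X+Y)$ have the same Laplacian in $z$. At $z=0$, the matrix $X+Y$ is a hybrid covered by the bound $\mathcal E$, and its order is $2^{j-1}$ times that of $X$. With $M=M(0)$, formula (9) gives
$$\big\langle\|(\mathbf 1+MM^*)^{-1/2}M'(0)(\mathbf 1+M^*M)^{-1/2}\|_2^2\big\rangle\le2^j\mathcal E. \tag{17}$$

Let $\nu$ be the number of singular values of $M$ above $2^j$. By (11), $M$ is a sum of fewer than $2^j$ terms, so $\nu$ is at most the total number of singular values above $1$ of these terms. We count them by (15) when $|F|=1$, and by $2\rho$ otherwise. This gives
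$$\langle\nu\rangle\le C^k\tau^2\sum_{i<j}u_i(\tau).$$
Project away the corresponding left and right singular vectors of $M$. By (17), $M'(0)$ is then the sum of a matrix of rank at most $2\nu$ and a matrix with $\langle\|\cdot\|_2^2\rangle\le C^k\mathcal E$.

The same holds for the lower left block of $M'(0)$. This block is the coefficient of $\theta_1\cdots\theta_{j-1}$, namely $\tau^{j-1}\tilde W_j(g_1,\dots,g_j)$. Multiplying it by $\delta\Lambda^{1-j}$ and applying (F1) proves (16).

*Step 3: counting the scales.* Let $\beta\in(0,1)$, and let $\Gamma$ be $4k+1$ times the constant $C^k$ of (16). Define
$$\beta_1=\beta^k\Gamma^{-k^2},\qquad\beta_j=\Gamma\beta_{j-1}^{(j-1)/j}.$$
Then $\beta_j^j\le\Gamma^{k^2}\beta_1$, and so $\beta_1\le\dots\le\beta_k\le\beta$. Let $n_j$ be the number of scales with $u_j>\beta_j\mathcal E$. By (14), $n_1\le6/\beta_1$.

Let $\Lambda_j$ be the least power of two with $\Lambda_j^{2j}\ge1/\beta_{j-1}$. By (16), $u_j(\delta)\le\beta_j\mathcal E$ as soon as $\Lambda_j\delta\le1/k$ and $u_i(\Lambda_j\delta)\le\beta_i\mathcal E$ for all $i<j$. Hence
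$$n_j\le1+\log_2(k\Lambda_j)+\sum_{i<j}n_i.$$
Apart from $C^{k^3}\beta^{-k}$ scales, we therefore have $u_j(\delta)\le\beta\mathcal E$ for all $j\le k$. Fix such a scale.

*Step 4: a second order expansion.* Let $q\ge2$, and consider any matrix
$$M=S_q\otimes V+\sum_{j=1}^{q-1}S_q^j\otimes E_j,\qquad h=\sum_j\rho(E_j).$$
We claim that
$$\Big\|\frac1q\operatorname{Tr}_q\Pi(M)-\Pi(0)-\frac{q-1}q\operatorname{diag}(-V^*V,VV^*)\Big\|_1\le q^C\big(h+\sqrt h\,\|V\|_2+\|V\|_3^3\big). \tag{18}$$
Split each $E_j$ as in (F1) and discard the low rank parts. By (F2), this costs at most $4qh$. What remains is $Y=S_q\otimes V+E$, where $\|E\|_2^2\le2qh$, $\|E\|_\infty\le q$ and $\operatorname{Tr}_qY=0$. The singular value decomposition shows that
$$\Big\|\Pi(Y)-\Pi(0)-\begin{pmatrix}-Y^*Y&Y^*\\Y&YY^*\end{pmatrix}\Big\|_1\le2\|Y\|_3^3.$$
Take the partial trace. The off-diagonal blocks vanish, and Hölder's inequality bounds the terms containing $E$. This proves (18).

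*Step 5: conclusion.* By Lemma 3, $\bar\Pi(X^g)$ is within $2\delta^2\mathcal E/k$ of $\bar\Pi(X+\delta S_k\otimes Z(g))$. We apply (8), (10) and (18) twice:

- to $X+\delta S_k\otimes Z(g)$, with $q=k$ and $V=V(g)$;
- to $X^\theta$, with $q=2$ and $V=\sqrt2\,V(\omega)$.

In both cases $\langle h\rangle\le k^C\beta\delta^2\mathcal E$, by (15) and the first inequality of Lemma 2. Also $\langle\|V\|_3^3\rangle\le C\sqrt\beta\,\delta^2\mathcal E$, by (15) and Cauchy–Schwarz. The two remainders are thus at most $k^C\sqrt\beta\,\delta^2\mathcal E$.

Given $X$, the unitary $U$ is fixed and $V$ is linear in $\xi$. Since $g$ and $\omega$ have the same covariance, the two main terms have the same conditional mean, up to the factor $1-1/k$. They differ by at most $2\delta^2\mathcal E/k$. Taking for $\beta$ a sufficiently large fixed power of $1/k$ ends the proof. $\square$

### 4.3. Addition of a small Gaussian term

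Proposition 1 requires a Gaussian term, and (4) has none. The $L_0$ steps of size $\eta$ allow us to insert one.

**Proposition 2.** *Let $X$ be a hybrid with $\gamma=0$ that contains $L_0$ steps of size $\eta$ with directions drawn from $\Omega$. Assume $L_0\eta^2\le1$ and $2\le k\le L_0$. Then*
$$\|\bar\psi(X+\eta Z(g))-\bar\psi(X)\|_1\le\Big(\frac Ck+\frac{C^k}{\sqrt{L_0}}\Big)(1+v)R.$$

**Proof.** Put $R'=(1+v)R$. For $j\le k$, let $X_j$ be $X$ with $j$ further steps of the same kind. By symmetry, the $L_0+j$ steps of this kind have equal shares in $X_j$. By Lemma 4, each of these shares is at most $CR'/L_0$.

In the local coordinates at $X_{j-1}$, the last step has $W=\sqrt2\,\eta S_2\otimes B(\omega_j)$ and $\det(\mathbf 1+K)=1$. By (8), its share is $\langle\rho(W)\rangle$. Hence, by (F2),
$$\langle\|\Pi(X_j)-\Pi(X_{j-1})\|_2^2\rangle\le CR'/L_0,$$
where the bracket is normalized by the order of $X_j$. The triangle inequality gives $\langle\|\Pi(X_j)-\Pi(X)\|_2^2\rangle\le Cj^2R'/L_0$.

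Now use the local coordinates at $X$. The last quantity equals $2\langle\rho(W)\rangle$, with $W$ as in (11) and $\tau=\sqrt2\,\eta$. Passing to the lower left block and applying Lemma 2, we get
$$\langle\rho(\eta^jW_j(g))\rangle\le C^kR'/L_0,\qquad j\le k.$$

Let $Y=X+\eta S_k\otimes Z(g)$. By (10), (F1) and (F2), $\langle\|\Pi(Y)-\Pi(X)\|_2^2\rangle\le C^kR'/L_0$. Fact (F3) and Lemma 4 then give
$$\|\bar\psi(Y)-\bar\psi(X)\|_1\le C^kR'/\sqrt{L_0}.$$
Finally, Lemma 3 gives $\|\bar\psi(Y)-\bar\psi(X+\eta Z(g))\|_1\le CR'/k$, because $\langle a\rangle$ is the share of $\eta Z(g)$. $\square$

### 4.4. End of the proof

Let $k=\lceil1/\varepsilon\rceil$. With sufficiently large integer constants $C$, choose successively
$$L_0=C^k,\qquad\varepsilon/4<L_0\eta^2\le\varepsilon,\qquad J=C^{k^6}.$$
The error in Proposition 2 is then $O(\varepsilon)(1+v)R$. We also have $2^{-J}\le\eta\le\varepsilon$ and $\log(1/\eta)=O(k)$. When Proposition 1 is used with $k^2$ in place of $k$, it has at most $J/k^2$ exceptional scales.

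Let $X$ be the hybrid with $\gamma=0$ and the random steps of Section 3. Then $\bar\psi(X)=D^{-1}\operatorname{Tr}_D\psi(\mathcal H)$ and $\mathbb Ev\le2$. We transform $X$ into $H$ in three stages, measuring the change of $\bar\psi$ in trace norm.

*First stage.* Add $\eta Z(g)$. By Proposition 2, applied conditionally on the sizes, the cost is $O(\varepsilon R)$.

*Second stage.* For $l=1,\dots,L$, replace the $l$-th step by $\delta_lZ(g_l)$. The other terms form a hybrid independent of $\delta_l$, with $\gamma^2=\eta^2+y$ and $y=\sum_{i<l}\delta_i^2$.

The variable $y$ has mean $t=(l-1)\mu$ and variance at most $\eta^2t$. Chebyshev's inequality gives $\mathbb P(y<t/2)\le4\eta^2/t$, so
$$\mathbb E\gamma^{-2}\le\min(\eta^{-2},6/t)\le7/(\eta^2+t).$$
The rest of the variance, $v-\gamma^2$, is independent of $y$ and has mean at most $2$. Therefore $\mathcal E\le CR/(\eta^2+t)$.

Each of the $J$ possible scales contributes equally to $\mu=\mathbb E\delta^2$. By Proposition 1, the replacement costs at most $C\mu\mathcal E/k^2$. Since $\mu\le\eta^2$, the total cost is at most
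$$\frac{CR}{k^2}\sum_{l=1}^L\frac{\mu}{\eta^2+(l-1)\mu}\le\frac{CR}{k^2}\big(1+\log(1+\eta^{-2})\big)=O(\varepsilon R).$$

*Third stage.* We have reached $A+\sqrt w\,Z(g)$ plus the $L_0$ steps of size $\eta$. Here $w=\eta^2+\sum_{l\le L}\delta_l^2$ satisfies $\mathbb E|w-1|\le3\eta$. Condition on $w$.

If $|w-1|\le1/2$, then (12) and (13) remove the steps at cost $CL_0\eta^2R$, and change $w$ into $1$ at cost $C|w-1|R$. Otherwise, Lemma 4 bounds the distance to $\mathbb E\psi(H)$ by $C(1+w)R\le C|w-1|R$. The mean cost is again $O(\varepsilon R)$.

Dividing $\varepsilon$ by an absolute constant gives (5). Finally, $L\le16^J$ and $D\le(Cm^216^J)^{L+L_0}$, which gives the bound on $c(\varepsilon)$. Theorem 1 is proved. $\square$

## 5. The covariance optimization algorithm

The function $\bar I$ is the normalized mutual information of a fixed channel. It is concave, and it is evaluated together with its gradient by linear algebra. We assume that $\sigma^2$ and the real and imaginary parts of the entries of $A,A_i$ are rational numbers written in binary. The algorithm is as follows.

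- Choose a rational $\alpha$ equal to a small constant times $\varepsilon^3$, and build $\mathcal H$ with accuracy $\alpha$.
- Maximize $\bar I$ over $\mathcal C_1^\alpha=\{Q\in\mathcal C_1:Q\succeq\alpha\mathbf 1\}$, within an additive error $\alpha\min(1,\bar I(\mathbf 1))$.
- Return the matrix $\hat Q$ found, and the value $\hat C$ of $\bar I(\hat Q)$ computed to the same precision.

**Theorem 2.** *For each fixed $\varepsilon\in(0,1/2)$, this algorithm is deterministic and runs in time polynomial in the length of the input. For every channel (1) and every noise level,*
$$|\hat C-C_E|\le\varepsilon C_E,\qquad C_E-I(\hat Q)\le\varepsilon\min(C_E,n).$$

**Proof.** The cases $H=0$ and $n=1$ need no optimization. Otherwise, $\mathcal C_1^\alpha$ is a convex body in the hyperplane $\operatorname{Tr}Q=n$, lying between the balls of radii $1/2$ and $n$ around $\mathbf 1$. On this set, the gradient of $\bar I$ has operator norm at most $1/\alpha$, and it is rational at rational points. Since $\bar I(\mathbf 1)\ge D^{-1}\log(1+\|\mathcal H\|_2^2/\sigma^2)$, the required precision has polynomially many bits. The ellipsoid method [20] thus runs in polynomial time.

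For $Q\in\mathcal C_1$, the matrix $(1-\alpha)Q+\alpha\mathbf 1$ lies in $\mathcal C_1^\alpha$. Its mutual information is at least
$$I((1-\alpha)Q)\ge\max\big\{(1-\alpha)I(Q),\ I(Q)+n\log(1-\alpha)\big\}.$$
Restricting to $\mathcal C_1^\alpha$ therefore loses at most $2\alpha\min(C_E,n)$.

Maximizing $\bar I$ instead of $I$ loses at most the oscillation of $\Delta=I-\bar I$ on $\mathcal C_1^\alpha$. By (6), $|\Delta|\le\alpha C_E$. This proves the two bounds relative to $C_E$.

At high SNR, $\Delta$ may be much larger than $n$, but it is almost constant. Indeed,
$$\frac d{dt}I(Q^t)=\operatorname{Tr}\big[\log Q\cdot\mathbb E\psi(HQ^{t/2}/\sigma)\big],$$
and the same formula holds for $\bar I$ with the normalized partial trace. The two matrices multiplying $\log Q$ differ by at most $1$ in operator norm, and by at most $\alpha n$ in trace norm, by (5). They thus differ by at most $\sqrt{\alpha n}$ in the norm $\|\cdot\|_2$.

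For $Q\in\mathcal C_1^\alpha$ we have $\|\log Q\|_2^2\le n\log^2(1/\alpha)+n$, because $\log^2x\le x$ for $x\ge1$. Integrating over $t\in[0,1]$,
$$|\Delta(Q)-\Delta(\mathbf 1)|\le n\sqrt\alpha\,\big(1+\log(1/\alpha)\big).$$
With our choice of $\alpha$, the total loss is at most $\varepsilon n$. $\square$

## 6. Comparison with algebraic algorithms

Letting $\sigma\to0$ in (6) shows that $\operatorname{rank}\mathcal H/D$ approximates the generic rank of $H$ within a factor $1\pm\varepsilon$. Theorem 1 thus contains an approximation scheme for the problem of [14] in characteristic zero, though with a worse exponent. This link also limits what can be improved.

**Proposition 3.**

*(i) If $C_E$ can be approximated within a factor $1\pm\varepsilon$ in deterministic time polynomial in the input length and in $1/\varepsilon$, then one can decide in deterministic polynomial time whether $\det\sum\xi_iA_i$ vanishes identically, for integer matrices $A_i$.*

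*(ii) If commuting matrices $\Theta_1,\dots,\Theta_m$ of order $D$ satisfy (6) for all channels, with $\varepsilon<1/k$, then $D^2\ge\binom{m+k-1}{k}$.*

**Proof.** (i) Take $A=0$ and $N=n$. Put $b=\sum\|A_i\|_2^2$ and $\ell=\log\sigma^{-2}\ge0$. If the determinant vanishes identically, Jensen's inequality gives
$$C_E\le(n-1)\big(\ell+\log(1+nb)\big).$$
Otherwise, apply the bound $\mathbb E\log|g_i-a|^2\ge\mathbb E\log|g_i|^2>-1$ to one variable after another. The lexicographically leading coefficient of the determinant is a nonzero integer, so $\mathbb E\log|\det H|^2\ge-n$ and $C_E\ge n\ell-n$.

When $\ell\ge2n(1+\log(1+nb))$, the two bounds differ by at least $\ell/2$. The accuracy $\varepsilon=1/(5n)$ separates them, and $\sigma^2$ needs only polynomially many bits.

(ii) If the inequality fails, a dimension count gives a nonzero homogeneous polynomial $p$ of degree $k$ with $p(\Theta)=0$. By [21], every such polynomial has a factorization $p\,\mathbf 1_q=M_1\cdots M_k$ into $q\times q$ matrices of linear forms, for some $q$. The channel $H=\bigoplus_jM_j(g)$ has rank $kq$ almost surely.

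Since $M_1(\Theta)\cdots M_k(\Theta)=0$, the coranks of these factors sum to at least $qD$. Hence $\operatorname{rank}\mathcal H\le(k-1)qD$. This contradicts (6) as $\sigma\to0$. $\square$

The conclusion of (i) would imply circuit lower bounds [22]. Statement (ii) shows that the exponent in Theorem 1 must grow at least linearly in $1/\varepsilon$.

## 7. Conclusion

Every circular Gaussian MIMO channel has a deterministic equivalent of polynomial size, accurate uniformly in the SNR and in the input covariance matrix. The capacity and a nearly capacity achieving covariance matrix can therefore be computed without simulation and without any assumption on the correlation. The exponent obtained here is far too large for the method to compete numerically with simulation, or with the algorithm of [4] when the latter applies. Whether the exponent can be made polynomial in $1/\varepsilon$ remains open.

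## References

[1] A. Goldsmith, S. A. Jafar, N. Jindal, S. Vishwanath, "Capacity limits of MIMO channels," *IEEE J. Sel. Areas Commun.* 21, 2003.

[2] L. W. Hanlen, A. J. Grant, "Optimal transmit covariance for ergodic MIMO channels," arXiv:cs/0510060.

[3] I. Bjelaković, H. Boche, "Structure of optimal input covariance matrices for MIMO systems with covariance feedback under general correlated fading," arXiv:cs/0601107.

[4] J. Dumont, P. Loubaton, S. Lasaulce, "On the capacity achieving transmit covariance matrices of MIMO correlated Rician channels: a large system approach," arXiv:cs/0603094.

[5] W. Hachem, P. Loubaton, J. Najim, "Deterministic equivalents for certain functionals of large random matrices," *Ann. Appl. Probab.* 17, 2007.

[6] J. Dumont, W. Hachem, S. Lasaulce, P. Loubaton, J. Najim, "On the capacity achieving covariance matrix for Rician MIMO channels: an asymptotic approach," *IEEE Trans. Inf. Theory* 56, 2010.

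[7] F. Dupuy, P. Loubaton, "On the capacity achieving covariance matrix for frequency selective MIMO channels using the asymptotic approach," arXiv:1007.0875.

[8] R. Couillet, M. Debbah, J. W. Silverstein, "A deterministic equivalent for the analysis of correlated MIMO multiple access channels," arXiv:0906.3667.

[9] T. Mai, R. Speicher, "Fuglede–Kadison determinants of matrix-valued semicircular elements," 2024.

[10] V. Kargin, "Fuglede–Kadison determinants of shifted matrix semicircles," arXiv:2610.15180.

[11] A. S. Bandeira, M. T. Boedihardjo, R. van Handel, "Matrix concentration inequalities and free probability," *Invent. Math.* 234, 2023.

[12] Z. Zhuang, A. Tang, X. Zhang, D. Xu, S. Song, "A unified framework for characterizing general MIMO channels," arXiv:2610.08932.

[13] M. Fortin, C. Reutenauer, "Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank," *Sém. Lothar. Combin.* 52, 2004.

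[14] M. Bläser, G. Jindal, A. Pandey, "A deterministic PTAS for the commutative rank of matrix spaces," *Theory of Computing* 14, 2018.

[15] D. M. Kane, "A small PRG for polynomial threshold functions of Gaussians," *Proc. FOCS*, 2011.

[16] G. Pisier, É. Ricard, "The non-commutative Khintchine inequalities for $0<p<1$," *J. Inst. Math. Jussieu* 16, 2017.

[17] L. Gurvits, "Classical complexity and quantum entanglement," *J. Comput. Syst. Sci.* 69, 2004.

[18] N. Alon, L. Babai, A. Itai, "A fast and simple randomized parallel algorithm for the maximal independent set problem," *J. Algorithms* 7, 1986.

[19] M. Rosenblum, J. Rovnyak, *Hardy Classes and Operator Theory*, Oxford University Press, 1985.

[20] M. Grötschel, L. Lovász, A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*, Springer, 1988.

[21] J. Backelin, J. Herzog, H. Sanders, "Matrix factorizations of homogeneous polynomials," *Lecture Notes in Math.* 1352, 1988.

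[22] V. Kabanets, R. Impagliazzo, "Derandomizing polynomial identity tests means proving circuit lower bounds," *Comput. Complexity* 13, 2004.
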